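\documentclass[aps,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Coherent analysis of any number of optical sidebands with two modulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two phase modulators and one spectral phase filter can analyse any number $d$ of optical sidebands in an arbitrary basis, to any accuracy and with no noise beyond vacuum. Three modulators can apply any unitary to the sidebands. Both counts are minimal, whereas earlier general schemes use at least of order $d$ modulators. The price is an exponentially large bandwidth, which no such analyser can avoid if only its filter is reprogrammed. With polynomial bandwidth, $O(\sqrt{d\log d})$ modulators suffice.
\end{abstract}

\maketitle

A single beam of light can carry quantum information in $d$ frequency sidebands. Reading it calls for the counterpart of a polarisation analyser: a device that sends each member of a chosen basis to its own detector. Passive optics does not mix frequencies, so modulators are needed unless the detectors can resolve the beat notes \cite{cui}. For $d=2$, Huntington \emph{et al.} solved the problem with an unbalanced interferometer and one acousto-optic modulator \cite{hunt}. For general $d$, a chain of phase modulators and pulse shapers uses $O(d)$ elements \cite{ll}, and analytic decompositions into phase masks are also of linear length \cite{lopez,gq}. A recent acousto-optic design uses $d(d-1)/2$ modulators \cite{frodo}. Shorter chains have been found numerically for special transformations \cite{afp}, notably two modulators for the Fourier transform up to $d=10$ \cite{dft}. One modulator is known to be inefficient as a uniform mixer \cite{lu}. Since every modulator adds loss, it matters whether their number must grow with $d$ for an arbitrary basis.

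Here we show that it need not, and we find the minimum: two modulators for analysis, and three for a unitary that returns the light to its original sidebands. The closest earlier idea comes from the theory of quantum oracles. Nehoran, Slote and Yuen \cite{nsy} synthesise any unitary with three phase queries, after a general quantum circuit has encoded the state in amplitudes linear in a Gaussian vector (see \cite{ros,openai,berry} for algorithms with less space and more queries). We borrow that form of encoding. We show that one noise-driven modulator produces it, and that one filter and one more modulator then complete the measurement. The work is theoretical, and all components are taken to be ideal.

\noindent{\it Theory}: Let $\ket n$, $n\in\mathbb Z$, be the mode at frequency $\omega_0+n\Omega$, identified with the envelope $e^{in\theta}$, where $\theta=\Omega t$. The signal occupies $n=0,\dots,d-1$, which span $\mathbb C^d$, and the other inputs are vacua. We use the elements of Ref.~\cite{ll}. A \emph{modulator} $M$ multiplies the envelope by an arbitrary $2\pi$-periodic phase factor. A \emph{filter} $D$ multiplies each $\ket n$ by an arbitrary phase factor. A chain of these elements is a unitary $V$, acting on annihilation operators as $A_{out}(n)=\sum_m V_{nm}A_{in}(m)$. A demultiplexer then sends disjoint sets of frequencies to $d$ slow detectors.

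Let $U$ be a $d\times d$ unitary. We call $V$ an \emph{analyser} for $U$ with error $\eps$ if there are unit vectors $w_k$, each confined to the frequencies of detector $k$, such that
\begin{equation}\label{def}
\Big\|V\psi-\sum_{k}(U\psi)_k\,w_k\Big\|\le\eps
\end{equation}
for every unit vector $\psi\in\mathbb C^d$. We call it a \emph{rotator} if moreover $w_k=\ket k$. A chain has \emph{size} $S$ if its drives are constant on each of $S$ equal time cells per period and its filter phases repeat every $S$ sidebands. Thus $S$ measures the drive bandwidth in units of $\Omega$. For $d\ge2$ and $0<\eps<1$ we prove the following.

(A) There are fixed modulators and a fixed demultiplexer such that, for every $U$, some filter setting makes
\begin{equation}\label{an}
V=M_2\,D\,M_1
\end{equation}
an analyser with error $\eps$. Its size is $(d/\eps)^{O(d^2)}$, or $(d/\eps)^{O(d)}$ if $M_2$ may also depend on $U$.

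(B) There are fixed modulators such that, for every $U$, some filter settings make
\begin{equation}\label{rot}
V=M_3\,D_2\,M_2\,D_1\,M_1
\end{equation}
a rotator with error $\eps$ and size $(d/\eps)^{O(d)}$.

(C) Neither count can be reduced, even with unlimited size and with every element depending on $U$. For each $d\ge3$, some $U$ forces $\eps\ge\sqrt2/4$ on any one-modulator analyser. For each $d\ge4$, some $U$ forces $\eps\ge\sqrt2/8$ on any two-modulator rotator.

(D) If only $D$ is reprogrammed, an analyser (\ref{an}) for all $U$ with $\eps\le1/8$ needs at least $2^{cd}$ filter channels, for an absolute constant $c>0$. On the other hand, every $U$ has a rotator with error $\eps$, size $O(d^4\eps^{-3}\log d)$ and $O(\sqrt{d\log d})$ modulators.

For example, a single photon in the state $\psi$ entering (\ref{an}) fires detector $k$ with probability $|(U\psi)_k|^2$, up to a total variation error $\eps$. For other states of light, let $B_k=\sum_n w_k(n)^*A_{out}(n)$. Putting $\psi=U^\dagger\ket k$ in Eq.~(\ref{def}) gives
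\begin{equation}\label{io}
B_k=\sum_{j=0}^{d-1}U_{kj}A_{in}(j)+\sum_{m}e_{km}A_{in}(m),
\end{equation}
with $\sum_m|e_{km}|^2\le\eps^2$. No creation operators appear, and the vacuum admixture is at most $\eps^2$. This extends the quantum noise limited input--output relation of Ref.~\cite{hunt} to every $d$. Counting some empty sidebands as signal modes and using Naimark's dilation gives any single-photon measurement with finitely many outcomes.

\noindent{\it Construction}: We first describe the optics in terms of finite registers. A register of size $N$ has time states $|a)$, $a\in\mathbb Z_N$, and frequency states $\ket l=N^{-1/2}\sum_a e^{2\pi ila/N}|a)$. We use a signal register of size $P\ge d$, initially in $\psi=\sum_j\psi_j\ket j$, and auxiliary registers of pairwise coprime sizes, initially in $\ket0$. In this description a modulator is any unitary diagonal in all the time labels, and a filter is any unitary diagonal in all the frequency labels.

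Such a design can be transferred to a single beam element by element. By the Chinese remainder theorem, the auxiliary registers form one register whose size $N$ is the product of theirs. Choose an integer $R$, put $K=PR$, and write $\theta=2\pi(r+s)/K$ with $r\in\{0,\dots,K-1\}$ and $0\le s<1$. Let $J$ be the isometry that turns a register state into a step function of $\theta$ by reading the two time labels as $\lfloor r/R\rfloor$ and $\lfloor Ns\rfloor$. Each register modulator defines a step drive, and $MJ=JM$ exactly.

For the filters, write $n=\lambda+Km$ with $-K/2\le\lambda<K/2$. Assign sideband $n$ the frequency labels $(\lambda\bmod P,\ m\bmod N)$, and give it the phase that the register filter gives to those labels. The chain then has size $S=PRN$. The functions $e_{\lambda m}=e^{2\pi i\lambda r/K}e^{2\pi ims}$ form an orthonormal basis, so
\[
Te_{\lambda m}=\ket{\lambda+Km}=e^{2\pi i\lambda s/K}e_{\lambda m}
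\]
defines a unitary $T$. Comparing eigenvalues under $r\to r+R$ and $s\to s+1/N \pmod 1$ shows that $J\ket{l,l'}$ contains only those $e_{\lambda m}$ with $\lambda\equiv l \pmod P$ and $m\equiv l'\pmod N$. Hence $TJ$ preserves frequency labels, and $DTJ=TJD$.

Now let $v=\sum_\lambda e^{2\pi i\lambda r/K}v_\lambda(s)$ be a unit vector in the range of $J$. It changes under $r\to r+1$ for at most one value of $r$ in $R$. Since $|x|\le\frac\pi2|e^{ix}-1|$ for $|x|\le\pi$,
\begin{align*}
\|(T-1)v\|^2&\le\sum_\lambda(2\pi\lambda/K)^2\|v_\lambda\|^2\\
&\le\frac{\pi^2}{4}\|v(\theta+2\pi/K)-v(\theta)\|^2\le\frac{\pi^2}{R}.
\end{align*}
It follows that $\|DJ-JD\|\le2\pi/\sqrt R$.

Finally, at $\theta=2\pi(a+u)/P$ with $0\le u<1$, the true input differs from $J(\psi\otimes\ket0)$ by $\sum_j\psi_je^{2\pi ija/P}(e^{2\pi iju/P}-1)$. Orthogonality in $a$ bounds the norm of this difference by $2\pi d/P$. The output of a rotator incurs the same error. The output of an analyser is instead mapped by $TJ$, which costs $\pi/\sqrt R$. Transferring a design with $Q$ filters therefore adds an error of at most
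\begin{equation}\label{transfer}
4\pi d/P+(2Q+1)\pi/\sqrt R .
\end{equation}

Two operations on registers will be used. First, a modulator can add to the frequency label of one register any function of the time labels of the others, by applying a linear phase ramp. Second, call a state \emph{flat} if its frequency amplitudes have equal moduli. A filter can turn any flat state of a register into any other, and the two states may depend on the frequency labels of other registers. Every time state is flat. For odd prime $N$ so is every $C\ket l$, by the Gauss sum formula, where $C$ is the chirp modulator $|a)\mapsto e^{2\pi ia^2/N}|a)$. Converting a chirp to a pulse in this way is the temporal Talbot effect \cite{talbot}.

Next we design the noise drive. Take waveforms $f_b$, $b\in\mathbb Z_Y$, each a function of modulus one on $\mathbb Z_P$. Let $F$ be the modulator $|a)|b)\mapsto f_b(a)|a)|b)$ on the signal register and a register of size $Y$. Then
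\begin{equation}\label{enc}
F(\psi\otimes\ket0)=\frac1{\sqrt{PY}}\sum_{l,b}(x_{l,b}\,\psi)\,\ket l|b),
\end{equation}
where $x_{l,b}$ is the row vector in $\mathbb C^d$ with entries
\[
x_{l,b}(j)=P^{-1/2}\sum_a f_b(a)\,e^{2\pi i(j-l)a/P}.
\]
We want these vectors to look Gaussian, because a unitary then does little more than permute them.

Let $\mu_l$ be the uniform distribution on the list $(x_{l,b})_b$, and let $\gamma$ be the standard complex Gaussian on $\mathbb C^d$. The Wasserstein distance $\W$ between two distributions is the least root-mean-square distance over all couplings of them. It is a metric and its square is convex. For two lists of equal length it is attained by a bijection, by Birkhoff's theorem. We claim that for $0<\delta<1$ the waveforms can be chosen so that
\begin{equation}\label{gauss}
\frac1P\sum_l\W(\mu_l,\gamma)^2\le\delta^2,
\end{equation}
with $P$ polynomial in $d/\delta$, $4\pi d/P\le\delta$, and $Y=(d/\delta)^{O(d)}$ an odd prime.

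To prove this, put $P=d\nu$ and draw all the phases independently and uniformly. Fix $l$ and $b$, and group the terms of $x_{l,b}$ by the residue of $a$ modulo $\nu$. Within a group, the $d$ vectors $d^{-1/2}(e^{2\pi ija/P})_j$ form an orthonormal basis. Hence $x_{l,b}=\nu^{-1/2}\sum_{i=1}^{\nu}\zeta_i$, where the $\zeta_i$ are independent and have mean zero, norm $\sqrt d$ and the covariance of $\gamma$. Zhai's theorem \cite{zhai} states that for $\nu$ independent mean-zero vectors in $\mathbb R^k$, with a common covariance and norms at most $\beta$, such a normalised sum is within $5\sqrt k\,\beta(1+\ln\nu)/\sqrt\nu$ in $\W$ of the Gaussian with that covariance. The law $\mu$ of $x_{l,b}$ therefore obeys
\[
\W(\mu,\gamma)\le5\sqrt2\,d\,(1+\ln\nu)/\sqrt\nu\le\delta/2
\]
for some $\nu\ge4\pi/\delta$ polynomial in $d/\delta$.

This law is supported in the ball of radius $\sqrt P$. Cut the ball into $L\le(1+16\sqrt P/\delta)^{2d}$ pieces of diameter at most $\delta/4$. The weights that $\mu_l$ and $\mu$ give to the pieces have mean total variation distance at most $\frac12\sqrt{L/Y}$, by the Cauchy--Schwarz inequality. Coupling within pieces as far as possible gives
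\[
\mathbb E\,\W(\mu_l,\mu)^2\le\delta^2/16+2P\sqrt{L/Y}\le\delta^2/4
\]
once $Y\ge256P^2L/\delta^4$. Thus Eq.~(\ref{gauss}) holds in expectation, and hence for some draw. We fix that draw, which does not depend on $U$, with $\delta=\eps/4$.

Consider the analyser first. Let $q\ge d$ be an odd prime with $q=O(d)$, and let $Z=\mathrm{diag}(e^{2\pi ik/q})_{k<d}$. Write $y=(b,t)\in\mathbb Z_Y\times\mathbb Z_q$ and $x_{l,y}=x_{l,b}$. Since $\gamma$ is unitarily invariant and $\W^2$ is convex, both of the lists $(x_{l,y})_y$ and $(x_{l,b}Z^tU)_{b,t}$ are within $\W(\mu_l,\gamma)$ of $\gamma$. By Eq.~(\ref{gauss}) there are permutations $\sigma_l$ of the labels $y$ with
\begin{equation}\label{match}
\frac1{PYq}\sum_{l,b,t}\big\|x_{l,\sigma_l(b,t)}-x_{l,b}Z^tU\big\|^2\le4\delta^2 .
\end{equation}

We use four auxiliary registers of distinct odd prime sizes. The first two have sizes $Y$ and $q$, and their joint time label is $y$. The third, the \emph{tag}, is large enough to hold a value of $y$ coded as an integer. The fourth, the \emph{table}, is large enough to hold a list of $q$ such values. The modulator $M_1$ applies $F$, adds $y$ to the frequency label of the tag, and chirps the table. It produces
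\[
\frac1{\sqrt{PYq}}\sum_{l,y}(x_{l,y}\psi)\,\ket l\,|y)\,\ket y\,C\ket0 .
\]
Each term has its own pair of frequency labels $(l,y)$, and its other factors are flat. For $y=\sigma_l(b,t)$, the filter $D$ turns $|y)$ into $|b)|t)$, and turns $C\ket0$ into the time state labelled by
\[
\tau_{l,b}=\big(\sigma_l(b,0),\dots,\sigma_l(b,q-1)\big).
\]
The modulator $M_2$ reads the time labels $t$ and $\tau$ and subtracts entry $t$ of $\tau$ from the frequency label of the tag. (It does nothing when $\tau$ codes no list.) This rule does not involve $U$. It leaves the state
\[
\frac1{\sqrt{PYq}}\sum_{l,b,t}(x_{l,\sigma_l(b,t)}\psi)\,\ket l|b)|t)\ket0|\tau_{l,b}).
\]
The tag has been erased, and the table carries no record of $t$.

By Eq.~(\ref{match}), replacing $x_{l,\sigma_l(b,t)}$ with $x_{l,b}Z^tU$ changes this state by at most $2\delta$. The sum over $t$ is then a Fourier transform,
\[
q^{-1/2}\sum_t(x_{l,b}Z^tU\psi)\,|t)=\sum_k x_{l,b}(k)\,(U\psi)_k\ket k .
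\]
The state becomes $\sum_k(U\psi)_k\,\xi_k$, where
\[
\xi_k=\frac1{\sqrt{PY}}\sum_{l,b}x_{l,b}(k)\,\ket l|b)\ket k\ket0|\tau_{l,b}).
\]
Parseval's identity gives $\sum_l|x_{l,b}(k)|^2=P$, so $\xi_k$ is a unit vector. Let detector $k$ collect the sidebands whose frequency label in the size-$q$ register is $k$, and put $w_k=TJ\xi_k$. With $R=\lceil(5\pi/\delta)^2\rceil$, Eq.~(\ref{transfer}) adds at most $2\delta$, so the total error is at most $\eps$.

By Bertrand's postulate the primes cost only constant factors, so $S=PR\,(Yq)^{O(q)}=(d/\eps)^{O(d^2)}$. If $M_2$ may depend on $U$, the table need only hold $l$, since $M_2$ can then subtract $\sigma_l(b,t)$ directly. That gives $S=(d/\eps)^{O(d)}$ and completes the proof of (A).

For the rotator, Eq.~(\ref{gauss}) similarly gives permutations $b\mapsto b'=\pi_l(b)$ with
\begin{equation}\label{match2}
\frac1{PY}\sum_{l,b}\|x_{l,b}-x_{l,b'}U\|^2\le4\delta^2 .
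\end{equation}
We carry them out by the standard device of writing the new label and erasing the old one. Take the size-$Y$ register and two tags, of distinct prime sizes above $Y$ and of order $Y$. The modulator $M_1$ applies $F$ and adds $b$ to the first tag. The term $(l,b)$ of Eq.~(\ref{enc}) then evolves as
\begin{align*}
\ket l|b)\ket b\ket0&\xrightarrow{D_1}\ket l|b')\ket b\ket0\\
&\xrightarrow{M_2}\ket l|b')\,(C\ket b)\,\ket{b'}\\
&\xrightarrow{D_2}\ket l|b')\,(C\ket0)\,\ket{b'} .
\end{align*}
Here $D_1$ is controlled by the frequency labels $(l,b)$, and $D_2$ by $(l,b')$, which determine $b$. The modulator $M_3$ removes the chirp, subtracts the time label $b'$ from the second tag, and applies $F^\dagger$. By Eq.~(\ref{match2}), the state on which $F^\dagger$ acts is within $2\delta$ of $F(U\psi\otimes\ket0)\otimes\ket0\ket0$. Equation~(\ref{transfer}) again adds at most $2\delta$, and $S=O(PRY^3)$. This proves (B).

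\noindent{\it Limits}: Let $X\ket n=\ket{n+1}$; this shift commutes with every modulator. The \emph{profile} of a vector is the sequence of moduli of its sideband amplitudes, and taking profiles does not increase distances. Let $r_j$ be the profile of $V\ket j$.

With one modulator and any filters, $r_j=X^jr_0$. Take a basis containing $\ket0$ and $(\ket1\pm\ket2)/\sqrt2$, with output modes $w_0$ and $w_\pm$. The vectors $V\ket1$ and $V\ket2$ are within $\eps$ of $(w_+\pm w_-)/\sqrt2$, which have the same profile. Hence $\|r_0-r_1\|=\|r_1-r_2\|\le2\eps$. But $r_0$ and $r_1$ are within $\eps$ of unit vectors with disjoint supports, so $\|r_0-r_1\|\ge\sqrt2-2\eps$. Therefore $\eps\ge\sqrt2/4$.

The device of Ref.~\cite{hunt} has a two-port modulator, so one may ask whether extra paths help. For large $d$ they do not. Allow one pass through a modulator with a fixed number $\kappa$ of ports, described by any unitary matrix function of $\theta$. Allow arbitrary time-invariant passive networks before and after it, including bypass paths. Detectors now collect disjoint sets of path--frequency modes, and a profile records the norm over paths at each frequency.

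Let the unit vector $\alpha_j\in\mathbb C^{\kappa+1}$ list the amplitudes of input $j$ at the ports, followed by the norm of its bypassing part. Let $h_n$ be the Fourier coefficients of the direct sum of the modulator matrix and $1$. Then $r_j=X^j\rho(\alpha_j)$, where $\rho(\alpha)_n=\|h_n\alpha\|$, and Parseval's identity gives $\|\rho(\alpha)-\rho(\alpha')\|\le\|\alpha-\alpha'\|$. Take a basis containing $(\ket j\pm\ket{2j})/\sqrt2$ for all $d/4\le j<d/2$. As before $\|r_j-r_{2j}\|\le2\eps$, that is,
\[
\|X^{-j}\rho(\alpha_j)-\rho(\alpha_{2j})\|\le2\eps .
\]
Fix $\eta>0$ and an integer $\ell$. For large $d$, the pigeonhole principle gives $\ell$ values of $j$ whose $\alpha_j$ agree to within $\eta$, and whose $\alpha_{2j}$ do too. For any two of them, $\|X^{-j}\rho(\alpha_j)-X^{-j'}\rho(\alpha_{j'})\|\le4\eps+\eta$. Applying $X^{j+j'}$ gives $\|r_j-r_{j'}\|\le4\eps+3\eta$.

At each frequency, all the outputs $V\ket j$ lie in one space of dimension at most $\kappa+1$. Rescale our $\ell$ outputs within these spaces to vectors $\phi_j$ that all have the profile of the first. Let $\Pi_j$ project onto the two detectors of pair $j$. These projectors are orthogonal and preserve frequency, so a trace at each frequency gives $\sum_j\|\Pi_j\phi_j\|^2\le\kappa+1$. Yet $\|\Pi_j\phi_j\|\ge1-5\eps-3\eta$ for each $j$. Since $\ell$ and $\eta$ were arbitrary, $\eps\ge1/5-o(1)$ as $d\to\infty$.

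Now return to one beam, and suppose that $D_2M_2DM_1D_0$ is a rotator for the exchange of $\ket2$ and $\ket3$. Put $f=M_1\ket0$, $g=M_2^\dagger\ket0$ and $D^{(j)}=X^{-j}DX^j$. The inputs $j=0,1,2$ show that, for some phase factors $c_j$, each of
\[
D^{(0)}f-c_0g,\qquad D^{(1)}f-c_1g,\qquad D^{(2)}f-c_2Xg
\]
has norm at most $\eps$. The diagonal operator $\Delta=D^{(1)}-(c_1/c_0)D^{(0)}$ has norm at most $2$, and the first two relations give $\|\Delta f\|\le2\eps$. By the first and third, the profiles of $f$ and $Xf$ are within $2\eps$, so $\|\Delta Xf\|\le6\eps$. Since $X^{-1}\Delta X=D^{(2)}-(c_1/c_0)D^{(1)}$, we obtain $\|c_2Xg-(c_1^2/c_0)g\|\le8\eps$. But $g$ and $Xg=M_2^\dagger\ket1$ are orthonormal, so $\eps\ge\sqrt2/8$. This proves (C).

\noindent{\it Bandwidth}: The first part of (D) adapts an argument of Kerenidis and de Wolf \cite{kdw}, and is an optical analogue of the one-query bound of Ref.~\cite{lmw}. A filter with $\Lambda$ channels has the form $D=\sum_{s=1}^\Lambda z_sE_s$, with fixed orthogonal projectors $E_s$ and adjustable phase factors $z_s$. Let $n_s(\psi)=\|E_sM_1\psi\|^2$, and let $p_s$ be its mean over uniformly random unit vectors $\psi$. As $n_s$ is a positive quadratic form, its mean square is at most $2p_s^2$. Call a channel \emph{heavy} for $\psi$ if $n_s(\psi)>32p_s$. The total weight $\beta(\psi)$ in heavy channels has mean at most $\sum_s2p_s^2/(32p_s)=1/16$. So there is an orthonormal basis $u_k$ for which $\sqrt{\beta(u_{2i})}$ averages at most $1/4$ over $0\le i<\lfloor d/2\rfloor$.

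For a uniformly random bit string $\chi$, take the setting $z$ that analyses this basis with $u_{2i}$ and $u_{2i+1}$ exchanged whenever $\chi_i=1$. Encode $\chi$ in the $\Lambda$-dimensional state $\sum_s\sqrt{p_s}\,z_s\ket s$. To guess $\chi_i$, apply the Kraus operator that sends $\ket s$ to $E_sM_1u_{2i}/\sqrt{32p_s}$, or to zero if $s$ is heavy for $u_{2i}$ or $p_s=0$. It is a contraction, since these images are orthogonal and have norm at most one. Then apply $M_2$ and read detectors $2i$ and $2i+1$. Guess at random if the operation fails or neither detector fires.

Apart from the factor $32^{-1/2}$, the vector reaching the detectors is within $\eps_i=\eps+\sqrt{\beta(u_{2i})}$ of a unit vector at the correct one. The probability of a right guess therefore exceeds that of a wrong guess by at least $(1-2\eps_i)/32$. For $\eps\le1/8$ the mean success probability is at least $\frac12+\frac1{256}$. Nayak's bound \cite{nayak} says that a $\Lambda$-dimensional state from which any one of $m$ independent uniform bits can be guessed, with mean success probability $p$, has $\log_2\Lambda\ge m[1-H(p)]$, where $H$ is the binary entropy. Hence
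\[
\log_2\Lambda\ge\lfloor d/2\rfloor\big[1-H\big(\tfrac12+\tfrac1{256}\big)\big].
\]

The second part of (D) carries Rosenthal's use of amplitude amplification \cite{ros} over to our registers. Take $P$ to be an odd prime, and use auxiliary registers of sizes $q_1$, $q_2$ and $2$, where $q_1,q_2\ge d$ are distinct odd primes of order $d$. On the last register let $C$ be $\mathrm{diag}(1,i)$ in the time basis, so that $C\ket0$ is again flat. Three modulators and two filters move a frequency label between registers:
\begin{align*}
\ket j\ket0&\to\ket j\,C\ket0\to\ket j\,C\ket j\\
&\to(C\ket j)\ket j\to(C\ket0)\ket j\to\ket0\ket j .
\end{align*}
Use this to move the signal to the size-$q_1$ register.

By Hoeffding's inequality and a union bound, there is a filter $\Sigma$ of signs on the size-$q_2$ register for which all entries of the $q_2\times d$ isometry $G=C\Sigma U$ are $O(\sqrt{\log d/d})$. On the three auxiliary registers let
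\[
V_0=(C^\dagger\otimes1\otimes C^\dagger)\,D\,(1\otimes C\otimes C).
\]
Each element $\langle0,m,0|V_0\ket{j,0,0}$ is $(q_1q_2)^{-1/2}$ times the mean of two freely chosen phase factors. We may therefore set it equal to $G_{mj}\sin\vartheta$, where $\vartheta=\pi/(4h+2)$ and $h=O(\sqrt{d\log d})$ is an integer.

Let $\Pi$ project onto the states $\ket{j,0,0}$ with $j<d$, and $\Pi'$ onto the states $\ket{0,m,0}$. The reflections $2\Pi-1$ and $1-2\Pi'$ are filters. Because $G^\dagger G=1$, the operator $V_0(2\Pi-1)V_0^\dagger(1-2\Pi')$ preserves the plane of $V_0\psi$ and $G\psi$, and rotates it by $2\vartheta$ \cite{oaa}. After $h$ repetitions $V_0\psi$ has become $G\psi$. Undo $C\Sigma$ and move the label back to the signal register. This uses $O(h)$ elements, and Eq.~(\ref{transfer}) is at most $\eps$ for suitable $P=O(d/\eps)$ and $R=O(h^2/\eps^2)$. Then $S=2PRq_1q_2=O(d^4\eps^{-3}\log d)$, which completes (D).

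\noindent{\it Conclusion}: The number of modulators needed to process optical sidebands does not grow with the number of sidebands. In a single beam, two are necessary and sufficient for analysis in an arbitrary basis when $d\ge3$, and three for an arbitrary unitary when $d\ge4$. The drives can stay fixed while passive filters select the operation, and Eq.~(\ref{io}) applies to discrete and continuous variable states alike. The bandwidths of these constructions are far beyond present hardware, and we have not optimised them. The least number of modulators at polynomial bandwidth remains open.

\end{document}
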